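\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the Dinh--Vu theorem on algebraic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh and Vu described the closure of the image of an algebraic curve in a commutative complex Lie group by means of directed closed currents. We give a short proof of their theorem, based on the binomial formula and the compactness of real tori. As an application, we deduce the Peterzil--Starchenko theorem on flows of higher dimension without model theory.
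\end{abstract}

\maketitle

\noindent
{\bf MSC 2020:} 32H, 32M05, 22E40.

\medskip\noindent
{\bf Keywords:} algebraic flow, cluster set, commutative complex Lie group.

\section{Introduction}\label{s:intro}

Consider a discrete subgroup $\Gamma$, of any rank, in a finite dimensional complex vector space $\E$. We write $\T:=\E/\Gamma$ for the quotient group, $\pi:\E\to\T$ for the quotient map and $\Gamma_\R$ for the real span of $\Gamma$. Every connected commutative complex Lie group arises in this way, and $\T$ is compact exactly when $\Gamma_\R=\E$.

The image $\pi(X)$ of an algebraic set $X\subset\E$ is called an algebraic flow. Ullmo and Yafaev \cite{UY} asked what its topological closure is when $\T$ is compact, and found the answer for curves using oscillatory integrals. Dinh and Vu \cite[Th.\,1.1]{DV} removed the compactness assumption. The purpose of this note is to give a simple proof of their result.

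\begin{theorem}[Dinh--Vu]\label{t:main-1}
For every discrete subgroup $\Gamma\subset\E$ and every irreducible complex algebraic curve $X\subset\E$, there are points $p_1,\ldots,p_r\in\T$ and closed connected real Lie subgroups $G_1,\ldots,G_r$ of $\T$, with $r\geq0$, such that
$$\overline{\pi(X)}=\pi(X)\cup\bigcup_{l=1}^r(p_l+G_l).$$
\end{theorem}

The cosets are given explicitly in Theorems \ref{t:compact} and \ref{t:noncompact}, and we will see that one can take $r\leq\deg X$.

The proof in \cite{DV} attaches to each branch of $X$ at infinity a complex flag, real flags, and a family of currents for each member of these flags. It estimates the masses and boundaries of the currents and identifies their limits with Haar currents. We work with the cluster set itself. Suppose that the branch is $f(z)=\sum z^jv_j$ with $z\to\infty$. Up to an error tending to $0$, the substitution
$$z\longmapsto z(1+cz^{-j})$$
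fixes the terms of degree less than $j$ and adds $jcv_j$ to the term of degree $j$. As long as the terms of higher degree stay in a compact subgroup of $\T$, they are handled by passing to a subsequence. This one computation, Lemma \ref{l:shift}, shows that the cluster set is translation invariant, and it also reduces the non-compact case to finitely many real lines. No measures, currents, Fourier analysis or model theory are needed.

Several ingredients come from earlier work. Obtaining invariance from a change of speed along a curve is a familiar device in homogeneous dynamics and o-minimal geometry, see Shah \cite{Shah}, Peterzil--Steinhorn \cite{PSt} and Bersudsky--Shah--Xing \cite{BSX}. Stabilizers were applied to algebraic flows, in the language of types, by Peterzil--Starchenko \cite{PS}. The coordinate in Lemma \ref{l:coordinate}, the distinguished directions in Section \ref{s:noncompact} and the shape of the answer are due to Dinh--Vu. Dembner--Spink \cite{DS} extended the model theoretic method of \cite{PS} to non-compact groups. Their results contain Theorem \ref{t:main-1} when $\Gamma_\R$ is a complex subspace. For general $\Gamma$, they give semi-algebraic families of compact tori rather than finitely many cosets.

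The case of curves also leads quickly to the following theorem from \cite{PS}, which was reproved in \cite[Th.\,1.2]{DV} using resolution of singularities.

\begin{theorem}[Peterzil--Starchenko]\label{t:main-2}
Suppose that $\T$ is compact and that $X\subset\E$ is an irreducible complex algebraic set. Then $\overline{\pi(X)}$ is the union of $\pi(X)$ and finitely many sets $\pi(C)+\T'$, where $C\subset\E$ is complex algebraic with $\dim C<\dim X$ and $\T'$ is a real sub-torus of $\T$.
\end{theorem}

The whole proof of Theorem \ref{t:main-1} is contained in Sections \ref{s:compact} and \ref{s:noncompact}. Theorem \ref{t:main-2} is deduced in Section \ref{s:higher}. We deal only with topological closures. The convergence of measures used in \cite{UY,DV} and the Ax--Lindemann--Weierstrass statement of \cite{DV} are neither needed nor reproved here.

\medskip\noindent
{\bf Notation.} The letter $\K$ stands for $\R$ or $\C$. Let $f$ be a map with values in $\E$, defined for all $z\in\K$ of large modulus. Its \emph{cluster set} $\Lambda_f\subset\T$ consists of the limits of the convergent sequences $\pi(f(z_n))$ with $z_n\in\K$ and $|z_n|\to\infty$. This set is closed.

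For a real subspace $\F\subset\E$, the set $\overline{\pi(\F)}$ is a closed connected subgroup of $\T$, hence a real Lie subgroup. It is compact if $\F\subset\Gamma_\R$, because $\Gamma_\R/\Gamma$ is compact.

\section{One dimensional flows: the bounded case}\label{s:compact}

We treat real and complex parameters together, since both will be needed. Suppose that
\begin{equation}\label{e:f}
f(z)=v_0+zv_1+\cdots+z^mv_m+o(1)\qquad\text{as } z\in\K,\ |z|\to\infty,
\end{equation}
with $m\geq1$ and $v_0,\ldots,v_m\in\E$. No independence of these vectors is assumed. For $j\geq1$, put
$$\F_j:=\K v_j+\cdots+\K v_m\qquad\text{and}\qquad\T_j:=\overline{\pi(\F_j)},$$
both groups being trivial for $j>m$. The next statement is known. For $\K=\R$ it follows from Weyl's work \cite{Weyl}, and for $\K=\C$ see \cite{UY,DV}. We prove it from scratch.

\begin{theorem}\label{t:compact}
If $\F_1\subset\Gamma_\R$, then $\Lambda_f=\pi(v_0)+\T_1$. If $\F_1\not\subset\Gamma_\R$ and $\K=\R$, then $\Lambda_f=\varnothing$.
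\end{theorem}

In the two lemmas below, the vector $v_j$ itself need not lie in $\Gamma_\R$. This will matter in Section \ref{s:noncompact}.

\begin{lemma}\label{l:shift}
Let $1\leq j\leq m$ be such that $\F_{j+1}\subset\Gamma_\R$. Take $z_n,c_n\in\K$ with $|z_n|\to\infty$ and $c_n\to c\in\K$, and put $z_n':=z_n(1+c_nz_n^{-j})$. Then a subsequence of $\pi(f(z_n'))-\pi(f(z_n))$ converges to a point of $\pi(jcv_j)+\T_{j+1}$.
\end{lemma}

\begin{proof}
By the binomial formula,
$$(z_n')^k-z_n^k=kc_nz_n^{k-j}+O(|z_n|^{k-2j}).$$
This tends to $0$ for $0\leq k<j$ and to $jc$ for $k=j$. Hence
$$f(z_n')-f(z_n)=jcv_j+w_n+o(1)\qquad\text{with } w_n\in\F_{j+1}.$$
The points $\pi(w_n)$ lie in the compact group $\T_{j+1}$, so a subsequence of them converges in this group.
\end{proof}

\begin{lemma}\label{l:invariance}
Let $1\leq j\leq m$ be such that $\F_{j+1}\subset\Gamma_\R$. Then $\Lambda_f+\T_j=\Lambda_f$.
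\end{lemma}

\begin{proof}
We use descending induction on $j$. Since $\T_{m+1}=0$ and $\F_{j+2}\subset\F_{j+1}$, we may assume that $\Lambda_f+\T_{j+1}=\Lambda_f$. Take $p=\lim\pi(f(z_n))$ in $\Lambda_f$ and $c\in\K$. Lemma \ref{l:shift} with $c_n=c$ shows that $\Lambda_f$ meets the coset $p+\pi(jcv_j)+\T_{j+1}$. It therefore contains this coset. As $c$ varies, these cosets cover $p+\pi(\F_j)$. Being closed, $\Lambda_f$ contains $p+\T_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compact}]
If $\F_1\subset\Gamma_\R$, then $\pi(f(z))$ approaches the compact coset $\pi(v_0)+\T_1$ as $|z|\to\infty$. So $\Lambda_f$ is a non-empty subset of this coset, and by Lemma \ref{l:invariance} it is the whole coset.

If $\F_1\not\subset\Gamma_\R$ and $\K=\R$, the image of $f(z)$ in the real vector space $\E/\Gamma_\R$ is a non-constant polynomial plus $o(1)$, so it tends to infinity. The projection $\E\to\E/\Gamma_\R$ factors continuously through $\T$, hence $\Lambda_f$ is empty.
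\end{proof}

\section{One dimensional flows: the unbounded case}\label{s:noncompact}

Now let $\K=\C$ and let $f$ be holomorphic for large $|z|$ with a pole at infinity. Its Laurent series has the form \eqref{e:f}. The case not covered by Theorem \ref{t:compact} is $\F_1\not\subset\Gamma_\R$, and we assume that we are in this case. Let $d\geq1$ be the largest index such that $\C v_d\not\subset\Gamma_\R$. Then $\F_{d+1}\subset\Gamma_\R$, so Lemmas \ref{l:shift} and \ref{l:invariance} apply with $j=d$.

Equivalently, $d$ is the order of the pole of $f$ modulo the complex subspace $\Gamma_\R\cap i\Gamma_\R$. Thus neither $d$ nor $\Lambda_f$ depends on the holomorphic coordinate at infinity. We choose this coordinate as in \cite[Sect.\,3]{DV}.

\begin{lemma}\label{l:coordinate}
After a holomorphic change of coordinate at infinity, we have $H(f(z))=z^d$ for some complex linear form $H$ on $\E$ which is real on $\Gamma_\R$.
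\end{lemma}

\begin{proof}
Pick a real linear form $\ell:\E\to\R$ vanishing on $\Gamma_\R$ but not on $\C v_d$. The form $H(v):=\ell(iv)+i\ell(v)$ is complex linear, real on $\Gamma_\R$, zero on $\F_{d+1}$ and non-zero at $v_d$. So $H(f(z))=z^dh(z)$, where $h$ is holomorphic and non-zero at infinity. Take $zh(z)^{1/d}$ as the new coordinate.
\end{proof}

From here on, $v_j$, $\F_j$ and $\T_j$ refer to the expansion of $f$ in the new coordinate. Define the finite set
$$\Theta:=\big\{\zeta\in\C:\ \zeta^{2d}=1\ \text{ and }\ \zeta^jv_j\in\Gamma_\R\ \text{ for } 1\leq j\leq d\big\}$$
and the real affine spaces
$$V_\zeta:=v_0+\sum_{j=1}^{d-1}\R\,\zeta^jv_j+\sum_{j=d}^m\C v_j .$$

\begin{theorem}\label{t:noncompact}
With this notation, $\Lambda_f=\bigcup_{\zeta\in\Theta}\overline{\pi(V_\zeta)}$.
\end{theorem}

\begin{proof}
For $\zeta^{2d}=1$, consider the map $f_\zeta(t):=f(\zeta t)$ of a \emph{real} variable $t$. We claim that
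\begin{equation}\label{e:lines}
\Lambda_f=\bigcup_{\zeta^{2d}=1}\big(\Lambda_{f_\zeta}+\T_d\big).
\end{equation}
The inclusion $\supset$ follows from Lemma \ref{l:invariance}, as $\Lambda_{f_\zeta}\subset\Lambda_f$. For the other one, take $p=\lim\pi(f(z_n))$ in $\Lambda_f$. Let $\zeta_n$ be a $2d$-th root of unity nearest to $z_n/|z_n|$, and write
$$z_n=y_ne^{i\theta_n}\qquad\text{with}\quad y_n:=\zeta_n|z_n|\quad\text{and}\quad|\theta_n|\leq\frac{\pi}{2d}.$$
The function $\Im H$ descends to $\T$, so $\Im H(f(z_n))=\Im(z_n^d)$ is bounded. Since
$$|\Im(z_n^d)|=|y_n|^d\,|\sin(d\theta_n)|\geq\tfrac12|y_n|^d\,|\theta_n|,$$
the numbers $c_n:=y_n^d(e^{i\theta_n}-1)$ are bounded as well. They satisfy $z_n=y_n(1+c_ny_n^{-d})$. Pass to a subsequence along which $\zeta_n=\zeta$ is constant and $c_n$ converges. By Lemma \ref{l:shift}, along a further subsequence, $\pi(f(z_n))-\pi(f(y_n))$ tends to a point $q\in\T_d$. Then $p-q=\lim\pi(f(y_n))$ belongs to $\Lambda_{f_\zeta}$. This proves \eqref{e:lines}.

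Now apply Theorem \ref{t:compact} to $f_\zeta$, with $\K=\R$. The coefficients of $f_\zeta$ are $\zeta^jv_j$, and those with $j>d$ lie in $\Gamma_\R$. So $\Lambda_{f_\zeta}$ is empty if $\zeta\notin\Theta$. If $\zeta\in\Theta$, it is compact and equal to the closure of $\pi\big(v_0+\sum_{j=1}^m\R\,\zeta^jv_j\big)$. In that case $\Lambda_{f_\zeta}+\T_d$ is closed, being the sum of a compact set and a closed set, and it contains $\pi(V_\zeta)$ as a dense subset. Hence it equals $\overline{\pi(V_\zeta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main-1}]
The curve $X$ has finitely many branches at infinity. Each is parametrized by a map $f$ which is holomorphic for large $|z|$ and has a pole at infinity. Any sequence in $X$ has a subsequence which either converges in $X$ or goes to infinity along one branch. So $\overline{\pi(X)}$ is the union of $\pi(X)$ and the finitely many sets $\Lambda_f$. By Theorems \ref{t:compact} and \ref{t:noncompact}, each $\Lambda_f$ is a finite union of cosets of closed connected real Lie subgroups.
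\end{proof}

Since $V_{-\zeta}=V_\zeta$, a branch with a pole of order $m$ contributes at most $m$ cosets. The orders of the poles add up to $\deg X$, which gives the bound $r\leq\deg X$.

Here is an example showing the role of Lemma \ref{l:coordinate}. Take $\E=\C^2$, $\Gamma=\Z^2$ and $f(z)=(z^2+iz,z)$. There is no cluster value along any real line through $z=0$. In the coordinate $w=(z^2+iz)^{1/2}$, however, $f=(w^2,w-i/2)+o(1)$. So $d=2$, $\Theta=\{\pm1\}$, and $\Lambda_f$ is the image of $\C\times(\R-i/2)$.

\section{Flows of arbitrary dimension in a compact torus}\label{s:higher}

We turn to Theorem \ref{t:main-2}, so $\T$ is compact and $X$ has any dimension. The plan, namely asymptotic affine spaces followed by a Baire argument, is that of \cite{PS}. We replace its model theoretic steps by Theorem \ref{t:compact} and the following textbook facts on complex algebraic varieties, see \cite{Mumford,Shafarevich}.

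\begin{enumerate}
\item[(A1)] The image of a morphism is constructible. The Zariski closure and the usual closure of a constructible set $S$ coincide. For each point $x$ of this closure, some holomorphic map sends the center of a disc to $x$ and the rest of the disc into $S$.
\item[(A2)] For a dominant morphism $Y\to B$ of irreducible varieties, each component of each fiber has dimension at least $\dim Y-\dim B$, with equality over a dense Zariski open subset of $B$. If $\dim Y=\dim B$, the morphism is finite, hence proper, over such a subset.
\end{enumerate}

Fix a Hermitian product on $\E$. For $1\leq k\leq\dim\E$, let $\Omega_k\subset\E^{k+1}$ be the Zariski open set of \emph{frames} $b=(a,u_1,\ldots,u_k)$, where $u_1,\ldots,u_k$ are linearly independent over $\C$. Put $W_b:=\C u_1+\cdots+\C u_k$. We call $b$ \emph{asymptotic} if $X$ contains a sequence of the form
\begin{equation}\label{e:frame}
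x_n=a+\sum_{j=1}^k\frac{u_j}{\eps_{1,n}\cdots\eps_{j,n}}+o(1)\qquad\text{with } \eps_{j,n}\in\C^*,\ \ \eps_{j,n}\to0.
\end{equation}
Equivalently, $0\in\E\times\C^k$ lies in the closure of the fiber $U_b$ over $b$ of the algebraic set
$$U:=\Big\{(b,e,\eps)\in\Omega_k\times\E\times(\C^*)^k:\ a+e+\sum_{j=1}^k\frac{u_j}{\eps_1\cdots\eps_j}\in X\Big\}.$$

\begin{lemma}\label{l:frames}
The set $\overline{\pi(X)}$ is the union of $\pi(X)$ and the cosets $\pi(a)+\overline{\pi(W_b)}$, where $b$ runs over the asymptotic frames.
\end{lemma}

\begin{proof}
We first show by induction on $\dim\E$ that every sequence $x_n$ in $\E$ has a subsequence of the form \eqref{e:frame}, if $k=0$ is allowed. When there is a bounded subsequence, take $k=0$. Otherwise, we may assume that $\|x_n\|\to\infty$ and $x_n/\|x_n\|\to u$. Write $x_n=t_nu+y_n$ with $y_n\in u^\perp$, so that $|t_n|\to\infty$ and $y_n=o(|t_n|)$. By induction, a subsequence of $y_n$ has the form \eqref{e:frame} with independent vectors $u_1,\ldots,u_{k-1}\in u^\perp$. The number $s_n:=(\eps_{1,n}\cdots\eps_{k-1,n})^{-1}$, equal to $1$ if $k=1$, is $O(1+\|y_n\|)$. So we can take $u_k:=u$ and $\eps_{k,n}:=s_n/t_n$.

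Apply this to a sequence $x_n\in X$ with $\pi(x_n)\to p$. If $k=0$, then $p\in\pi(X)$. Otherwise, $p\in\pi(a)+\overline{\pi(W_b)}$ for an asymptotic frame $b$.

Conversely, let $b$ be asymptotic. Applying (A1) to $U_b$, we get a holomorphic map
$$f(z)=a+t_1(z)u_1+\cdots+t_k(z)u_k+o(1)$$
with values in $X$, where the functions $t_j=(\eps_1\cdots\eps_j)^{-1}$ have poles of distinct positive orders at infinity. In the notation of Section \ref{s:compact}, we have $v_0\in a+W_b$ and $\F_1\subset W_b$. A complex linear form vanishing on $\F_1$ is bounded along $f$, so it vanishes on each $u_j$. Thus $\F_1=W_b$, and Theorem \ref{t:compact} gives $\pi(a)+\overline{\pi(W_b)}=\Lambda_f\subset\overline{\pi(X)}$.
\end{proof}

Let $B$ be an irreducible component of the Zariski closure in $\Omega_k$ of the set of asymptotic frames. As $k$ varies, there are finitely many such $B$.

\begin{lemma}\label{l:generic}
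All frames in some dense Zariski open subset of $B$ are asymptotic.
\end{lemma}

\begin{proof}
The asymptotic frames in $B$ are Zariski dense in $B$. So the Zariski closure of $U\cap(B\times\E\times\C^k)$ in $B\times\E\times\C^k$ contains $B\times\{0\}$, and so does one of its irreducible components $Y$. The set $Z:=Y\cap\{\eps_1\cdots\eps_k=0\}$ is a proper algebraic subset of $Y$, and $Y\setminus Z\subset U$. Apply (A2) to $Y$ and to the components of $Z$ which dominate $B$. For $b$ in a dense Zariski open subset of $B$, the fiber $Z_b$ has smaller dimension than every component of $Y_b$. Then $Y_b\setminus Z_b$ is a subset of $U_b$ which is dense in $Y_b$. As $0\in Y_b$, the frame $b$ is asymptotic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main-2}]
For each $B$, put $W:=\sum_{b\in B}W_b$ and $\T_B:=\overline{\pi(W)}$. Let $\rho$ be the orthogonal projection of $\E$ onto $W^\perp$. Let $C_B$ be the closure of the image of $B$ under $b\mapsto\rho(a)$, which is algebraic by (A1). For $b\in B$, we have
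$$\pi(a)+\overline{\pi(W_b)}\ \subset\ \pi(a)+\T_B\ =\ \pi(\rho(a))+\T_B\ \subset\ \pi(C_B)+\T_B.$$
In view of Lemma \ref{l:frames}, it remains to show that $\pi(C_B)+\T_B\subset\overline{\pi(X)}$ and $\dim C_B<\dim X$.

Let $\T'$ be a real sub-torus of $\T$ not containing $\T_B$, and let $W'$ be the largest complex subspace with $\pi(W')\subset\T'$. Since $W\not\subset W'$, the condition $W_b\subset W'$ defines a proper algebraic subset of $B$. There are only countably many sub-tori $\T'$, and outside all the resulting subsets we have $\overline{\pi(W_b)}=\T_B$. By Baire's theorem and Lemma \ref{l:generic}, the asymptotic frames with $\overline{\pi(W_b)}=\T_B$ are dense in $B$ for the usual topology. The corresponding points $\rho(a)$ form a dense subset $D$ of $C_B$. Lemma \ref{l:frames} gives $\pi(D)+\T_B\subset\overline{\pi(X)}$, and the same inclusion follows for $C_B$.

Finally, let $X'$ be the closure of $\rho(X)$. By \eqref{e:frame}, each point of $D$ is the limit of $\rho(x_n)$ for a sequence $x_n\in X$ going to infinity. Hence $C_B\subset X'$, which is enough if $\dim X'<\dim X$. Otherwise, by (A2), the map $\rho:X\to X'$ is proper over a dense Zariski open set $O\subset X'$. Then $D\cap O=\varnothing$, so $C_B\subset X'\setminus O$ and again $\dim C_B<\dim X$.
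\end{proof}

\end{document}
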